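# Generic solutions of the discrete KdV equation over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebro-geometric construction of solutions of the discrete KdV equation over a finite field $\mathbb F_q$ rests on a genericity assumption. For odd $q$ we count the patterns that generic solutions produce on an $N\times N$ square. If $q$ is a square, their number is $q^{N+o(N)}$, and this is also the growth rate of all regular solutions, however they are obtained. If $q$ is prime, both numbers are subexponential. In general the growth is bounded in terms of the largest proper subfield.

## 1. Introduction

This paper determines the reach of the algebro-geometric method of Białecki and Doliwa [1] for the discrete Korteweg–de Vries (KdV) equation
$$
\tau(n+1,m)\,\tau(n,m)-\tau(n,m-1)\,\tau(n+1,m+1)+\tau(n,m+1)\,\tau(n+1,m-1)=0 \tag{1}
$$
over a finite field $\mathbb K=\mathbb F_q$. We also use the potential form of the equation [16],
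$$
(Sw-Tw)(STw-w)=1, \tag{2}
$$
where $S$ and $T$ are the unit shifts in $n$ and $m$.

The method of [1] assumes that the data are generic at every lattice site. Over a finite field this is a serious restriction. The genus two examples of [2, 3] already contain non-generic sites, where $\tau$ vanishes. Later work describes the patterns of soliton $\tau$-functions [4], avoids division by zero by passing to an infinite field [5], or builds other integrable automata in characteristic two [6]. We know of no earlier estimate of how many solutions stay nonsingular.

Call a solution of (2) *regular* if $S^2w\ne w$ and $T^2w\ne w$ wherever these values are defined. We compare two numbers:

- $R(N)$, the number of regular solutions of (2) on $\{0,\dots,N\}^2$;
- $G(N)$, the number of restrictions to $\{0,\dots,N-1\}^2$ of the field $v=\tau\,(ST\tau)/((S\tau)(T\tau))$, where $\tau$ runs over all generic solutions of [1], of any genus and with any number of solitons (Definition 1).

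**Theorem 1.** *Let $q$ be odd. Let $q_*$ be the order of the largest proper subfield of $\mathbb K$, with $q_*=1$ if $q$ is prime. Then*
$$
G(N)\le R(N)\le q_*^{2N}e^{o(N)} .
$$
*If $q$ is a square, then also $G(N)\ge q^{N-1}$. Hence $G(N)$ and $R(N)$ are both $q^{N+o(N)}$ when $q$ is a square, and both at most $e^{o(N)}$ when $q$ is prime.*

For comparison, two adjacent sides of the square carry $q^3(q-1)^{2N-2}$ regular initial data.

The lower bound uses the Frobenius automorphism as an additional lattice shift, an idea that goes back to Drinfeld (see [11]). The resulting edge relations are those of the quaternionic lattices of [8, 9], whose subshifts are studied in [10]. The upper bound adapts the low entropy method of Lindenstrauss [14]. That method was carried to positive characteristic in [15] for quotients of $\mathrm{SL}_d$, $d>2$. Our situation involves two groups of rank one, and we give a direct proof.

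Section 2 recalls the construction of [1] and shows that it yields regular solutions. Section 3 proves the lower bound. Section 4 attaches Weyl functions and conditional measures to regular solutions, and Section 5 uses them to prove the upper bound.

## 2. Generic algebro-geometric solutions

From now on $q$ is odd. The data of [1] for equation (1) are:

1. a nonsingular, absolutely irreducible projective curve $\mathcal C$ of genus $g$ over $\mathbb K$;
2. distinct points $a_0,a_1,a_2,a_3\in\mathcal C(\mathbb K)$, and a $\mathbb K$-rational local parameter $t_0$ at $a_0$;
3. a Galois-stable set of $k\ge0$ disjoint pairs $\{d_\beta,e_\beta\}$, away from the $a_i$;
4. an effective $\mathbb K$-rational divisor $D$ of degree $g+k$, away from all these points (we allow it to have repeated points);
5. a function $h=t_0^{-2}(1+\cdots)$ with divisor $a_2+a_3-2a_0$, such that $h(a_1)=1$ and $h(d_\beta)=h(e_\beta)$.

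For $(n_1,n_2,n_3)\in\mathbb Z^3$ consider the functions $\psi$ with
$$
\operatorname{div}\psi+D+\sum_{i=1}^3n_i(a_0-a_i)\ge0,\qquad \psi(d_\beta)=\psi(e_\beta).
$$

**Definition 1.** The data are *generic* if $a_1$ is a simple zero of $h-1$ and if, for every $(n_1,n_2,n_3)$, these functions form a one-dimensional space whose generator has exactly the prescribed orders at $a_0,\dots,a_3$.

The wave function $\psi$ is the generator with leading coefficient one at $a_0$. Put $(n_1,n_2,n_3)=(n,0,m)$. By [1, Sections 2 and 3], the leading coefficients of $\psi$ at the $a_i$ define a nowhere vanishing $\mathbb K$-valued solution $\tau$ of (1), and
$$
S\psi-T\psi=-v\psi,\qquad v=\frac{\tau\,(ST\tau)}{(S\tau)(T\tau)} . \tag{3}
$$

**Lemma 2.** *For generic data there is a regular solution $w$ of (2) on $\mathbb Z^2$ with $Sw-Tw=v$. In particular $G(N)\le R(N)$.*

*Proof.* Put $\theta=(T\tau)(T^{-1}\tau)/\tau^2$. Equation (1) reads $1/\theta=v-1/T^{-1}v$, while $S\theta/\theta=v/T^{-1}v$ identically. Eliminating $\theta$ gives
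$$
STv-v=1/Sv-1/Tv .
$$
This is the compatibility condition of the system $Sw-Tw=v$, $STw-w=1/v$. So the system has a solution $w$, which satisfies (2).

Uniqueness of the wave function gives scalars $c,c'$, depending on the site, with
$$
S^2\psi-(h-1)\psi=c\,S\psi,\qquad T^2\psi-h\psi=c'\,T\psi .
$$
Comparing orders at $a_1$ and at $a_3$ shows that $c\neq0$ and $c'\ne0$. Subtract the two relations and use (3). Since $S\psi$ and $T\psi$ are linearly independent,
$$
c=-Sv-1/v=w-S^2w,\qquad c'=Tv-1/v=w-T^2w .
$$
Thus $w$ is regular. ∎

*Remark.* Regularity only excludes folds. Equation (2) is invariant under $n\mapsto-n$ and under $m\mapsto -m$. Hence $w(\phi(n),m)$ is a solution whenever $w$ is a solution and $\phi$ is a nearest-neighbour walk. The folds are the strips $v\,Sv=-1$ and $v\,Tv=1$ known from the singularity analysis of the equation [7].

## 3. Construction of solutions over fields of square order

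In this Section $q=q_0^2$ and $\mathbb K_0=\mathbb F_{q_0}$. A bar denotes the nontrivial automorphism of $\mathbb K/\mathbb K_0$. Fix $\lambda_1\in\mathbb K_0\setminus\{0,1\}$ and put $\lambda_2=\lambda_1-1$.

**Definition 2.** An edge from a site with value $w$ to a site with value $w'$ has *label* $\alpha=w'-\bar w$. It is *admissible* if $\alpha\bar\alpha=\lambda_1$ for a horizontal edge, or $\alpha\bar\alpha=\lambda_2$ for a vertical one. This condition does not depend on the orientation. A regular solution on $\mathbb Z^2$ is *unitary* if all its edges are admissible.

**Proposition 3.** *Any values on the two coordinate axes that are regular along the axes and have admissible edges extend to a unique unitary solution. The unitary solutions have exactly $q(q_0+1)^2q_0^{2N-2}>q^{N+1}$ restrictions to $\{0,\dots,N\}^2$.*

*Proof.* Let $\alpha$ and $\beta$ be admissible labels on the lower and left edges of a plaquette. Their norms differ, so $Sw-Tw=\alpha-\beta\ne0$, and (2) determines $STw$. Using $\alpha\bar\alpha-\beta\bar\beta=1$, we find the labels of the upper and right edges:
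$$
\alpha'=\alpha\,\frac{\bar\alpha-\bar\beta}{\alpha-\beta},\qquad
\beta'=\beta\,\frac{\bar\alpha-\bar\beta}{\alpha-\beta}. \tag{4}
$$
They are admissible. This fills the first quadrant, and the other quadrants follow by reflection.

Two horizontally adjacent plaquettes give
$$
(w_{10}-w_{01})(w_{11}-w_{00})=1=(w_{10}-w_{21})(w_{11}-w_{20}).
$$
So $w_{00}=w_{20}$ if and only if $w_{01}=w_{21}$. The same holds in the vertical direction, and regularity propagates from the axes.

Each nonzero value of the norm is taken $q_0+1$ times. On a half-axis there are therefore $q_0+1$ choices for the first step and $q_0$ for each later step. ∎

**Proposition 4.** *For every unitary solution $w$ and every $N\ge1$ there are generic data, with $k=0$, such that $v=Tw-Sw$ on $\{0,\dots,N-1\}^2$.*

*Proof.* **The curve.** Let $\mathcal R$ be the ring of matrices
$$
[P,Q]=\begin{pmatrix}P&\lambda Q\\ \bar Q&\bar P\end{pmatrix},\qquad P,Q\in\mathbb K[\lambda],
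$$
where the bar acts on coefficients. It is closed under adjugates, and its traces and determinants lie in $\mathbb K_0[\lambda]$.

Attach $E_\alpha=[\alpha,1]$ to an edge with label $\alpha$. By (4), $E_\alpha E_{\beta'}=E_\beta E_{\alpha'}$. So the product $\Pi$ of these matrices along a monotone path from $(0,0)$ to $(N,N)$ does not depend on the path. Its determinant is $\Delta=(\lambda-\lambda_1)^N(\lambda-\lambda_2)^N$.

At $\lambda=\lambda_1$ the vertical factors are invertible, and a horizontal factor equals $(\alpha,1)^{\mathsf T}(1,\bar\alpha)$. Consecutive horizontal labels $\alpha,\tilde\alpha$ satisfy $\tilde\alpha+\bar\alpha=S^2w-w\ne0$. Taking the horizontal steps first, we see that $\Pi(\lambda_1)\ne0$. Likewise $\Pi(\lambda_2)\ne0$.

The trace of $[P,Q][P',Q']$ is the sum of $PP'+\lambda Q\bar Q'$ and its conjugate. By interpolation there is thus $Z_0\in\Pi\mathcal R$ whose trace vanishes neither at $\lambda_1$ nor at $\lambda_2$. Let $[P_0,Q_0]$ be its traceless part, so that $\bar P_0=-P_0$. Since $\Delta\mathcal R\subset\Pi\mathcal R$ and $\Delta(0)\ne0$, we may add a traceless element of $\Delta\mathcal R$ to achieve $P_0(0)\ne0$.

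For $u\in\mathbb K_0[\lambda]$ put $Z=Z_0+\Delta[0,u]\in\Pi\mathcal R$ and
$$
f_u=\tfrac14(\operatorname{tr}Z)^2-\det Z=P_0^2+\lambda(Q_0+\Delta u)(\bar Q_0+\Delta u)\in\mathbb K_0[\lambda].
$$
This polynomial does not vanish at $0,\lambda_1,\lambda_2$. As a quadratic in $u$ it has leading coefficient $\lambda\Delta^2$ and discriminant $\lambda\Delta^2(\lambda(Q_0-\bar Q_0)^2-4P_0^2)\ne0$.

By [13, Theorem 3.4], a polynomial in $u$ over $\mathbb K_0[\lambda]$ that is squarefree over $\mathbb K_0(\lambda)$ takes squarefree values with density $\prod_\pi(1-c_\pi/|\pi|^2)$. Here $\pi$ runs over the primes of $\mathbb K_0[\lambda]$, and $c_\pi$ counts the roots modulo $\pi^2$. In our case $c_\pi=0$ if $\pi\mid\lambda\Delta$. Otherwise $c_\pi\le2|\pi|<|\pi|^2$, and $c_\pi\le2$ for all but finitely many $\pi$. So the density is positive.

Choose $u$ of large degree with $f_u$ squarefree, and divide $Z$ by the leading coefficient of $u$. The traceless part $X_0=[P,Q]$ of $Z$ now has $Q$ monic, of some degree $g$. Moreover $X_0^2=f\cdot 1$, with $f$ monic and squarefree of degree $2g+1$.

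Let $\mathcal C$ be the curve $y^2=f(\lambda)$. Take $a_0=\infty$, $t_0=\lambda^g/y$ and $h=\lambda-\lambda_2$. Let $a_1$ and $a_3$ be the points over $\lambda_1$ and $\lambda_2$ at which $y=-\frac12\operatorname{tr}Z$. Let $a_2$ be the other point over $\lambda_2$. Note that $f(\lambda_1)$ and $f(\lambda_2)$ are nonzero squares in $\mathbb K_0$. In particular $h-1$ has a simple zero at $a_1$.

**Genericity.** Let $\mathcal M$ be the set of traceless $X=[P,Q]$ with $X^2=f\cdot1$ and $Q$ monic. The identity $f=P^2+\lambda Q\bar Q$ forces $\deg Q=g$ and $\deg P\le g$. The function
$$
\varphi_X=\frac{y-P}{\bar Q}=\frac{\lambda Q}{y+P}=t_0^{-1}(1+\cdots)
$$
satisfies $(1,\varphi_X)X=y\,(1,\varphi_X)$. Its polar divisor is $D_X+a_0$, where $D_X$ has Mumford coordinates $(\bar Q,\,-P\bmod\bar Q)$. Thus $D_X$ is an effective, affine, non-special divisor of degree $g$ [12].

We have $Q(\lambda_i)\ne0$. Otherwise $f(\lambda_i)=P(\lambda_i)^2$ with $\bar P=-P$, which is not a nonzero square in $\mathbb K_0$. So $D_X$ avoids the four points over $\lambda_1$ and $\lambda_2$.

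Let $a$ be one of these points, lying over $\lambda_i$, and put $\alpha=-\varphi_X(a)$. Since $y(a)\in\mathbb K_0$, we get $\alpha\bar\alpha=\lambda_i$. The row $(1,-\alpha)$ is a left eigenvector of $X(\lambda_i)$, so $(\alpha,1)^{\mathsf T}$ is a right eigenvector. Hence $\operatorname{adj}(E_\alpha)XE_\alpha$ vanishes at $\lambda_i$, and
$$
X'=E_\alpha^{-1}XE_\alpha=[P',Q']\in\mathcal R .
$$
As above, $\deg P'\le g$. The relation $\alpha P+\lambda Q=\alpha P'+\lambda\bar Q'$ shows that $Q'$ is monic, so $X'\in\mathcal M$.

With $\chi=\varphi_X+\alpha$ we have $(1,\varphi_X)E_\alpha=\chi\,(1,\varphi_{X'})$, that is,
$$
\varphi_{X'}=\bar\alpha+(\lambda-\lambda_i)/\chi .
$$
Therefore $D_{X'}+a$ is bounded by the divisor of zeros of $\chi$. Both have degree $g+1$, so
$$
\operatorname{div}\chi=D_{X'}+a-D_X-a_0 . \tag{5}
$$

Put $D=D_{X_0}$. The two points over $\lambda_i$ add up to a divisor equivalent to $2a_0$. Iterating (5), we find that every divisor $D+\sum n_i(a_0-a_i)$, with $n_i\in\mathbb Z$, is equivalent to some $D_X$ with $X\in\mathcal M$. These divisors are non-special and avoid $a_0,\dots,a_3$. So the data are generic.

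**The pattern.** Let $\alpha_1,\dots,\alpha_{2N}$ be the labels along a monotone path from $(0,0)$ to $(N,N)$. Then $Z=E_{\alpha_1}\cdots E_{\alpha_{2N}}Y$ with $Y\in\mathcal R$. Let $a=a_1$ if the first edge is horizontal and $a=a_3$ if it is vertical, and let $\lambda_i=\lambda(a)$.

The row $(1,\varphi_{X_0})Z=(y+\frac12\operatorname{tr}Z)(1,\varphi_{X_0})$ vanishes at $a$. The matrix $Z(\lambda_i)$ is nonzero, so its columns span the same line as $(\alpha_1,1)^{\mathsf T}$. Hence $\varphi_{X_0}(a)=-\alpha_1$. By (5), the first step multiplies $\psi$ by $\varphi_{X_0}+\alpha_1$.

The new matrix $X'$ is the traceless part of $E_{\alpha_2}\cdots E_{\alpha_{2N}}YE_{\alpha_1}$, which has the same trace as $Z$. The argument therefore repeats along the path. At each site of $\{0,\dots,N-1\}^2$, with outgoing labels $\alpha$ and $\beta$, we obtain a single $X\in\mathcal M$ with
$$
S\psi=(\varphi_X+\alpha)\psi,\qquad T\psi=(\varphi_X+\beta)\psi .
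$$
Now (3) gives $v=\beta-\alpha=Tw-Sw$. ∎

**Corollary 5.** *If $q$ is a square, then $G(N)\ge q^{N-1}$.*

*Proof.* By (2), the values of $Tw-Sw$ on $\{0,\dots,N-1\}^2$ determine $w$ on $\{0,\dots,N\}^2$ up to one additive constant on the even sites and one on the odd sites. Apply Propositions 3 and 4. ∎

## 4. Weyl functions and conditional measures

For $\delta\in\mathbb K^*$, let $\Sigma_\delta\subset\mathbb K^{\mathbb Z^2}$ be the compact space of regular solutions of
$$
(Sx-Tx)(STx-x)=\delta .
$$
The reflection $n\mapsto-n$ preserves $\Sigma_\delta$, and the exchange of $n$ and $m$ maps it to $\Sigma_{-\delta}$. Any three values on a plaquette determine the fourth. So a solution on a rectangle is determined by any one row together with any one column. We write $x_n=x(n,0)$ and call $(x_n)$ *the row* of $x$.

Let $F=\mathbb K((t))$ and $\mathcal O=\mathbb K[[t]]$, with valuation $\operatorname{ord}$. The matrix
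$$
\ell(a,b;u)=\begin{pmatrix}b&u-ab\\1&-a\end{pmatrix}
$$
acts on $\mathbb P^1(F)$ by $z\mapsto b+u/(z-a)$. The inverse map is given by $\ell(b,a;u)$. Put
$$
L(x)=\ell\big(x(0,0),x(1,0);t\big),\qquad M(x)=\ell\big(x(0,0),x(0,1);t+\delta\big)\in\mathrm{GL}_2(\mathcal O).
$$
This is the usual Lax pair: multiplying out gives $L(x)M(Sx)=M(x)L(Tx)$. By regularity, the continued fractions
$$
\xi(x)=x_1+\cfrac{t}{x_2-x_0+\cfrac{t}{x_3-x_1+\cdots}},\qquad
\eta(x)=x_{-1}+\cfrac{t}{x_{-2}-x_0+\cfrac{t}{x_{-3}-x_{-1}+\cdots}}
$$
converge in $\mathcal O$.

**Lemma 6.** *(a) If $x_0=x_0'$, then $\xi(x)\equiv\xi(x')\bmod t^n$ if and only if $x_i=x_i'$ for $1\le i\le n$. The same holds for $\eta$, with $-n\le i\le-1$.*

*(b) We have $\xi(x)=L(x)\xi(Sx)=M(x)\xi(Tx)$, and the same identities hold for $\eta$.*

*Proof.* The identities with $L$ restate the definitions. On $\mathcal O\setminus(x_0+t\mathcal O)$ the map $L(x)$ raises the order of differences by exactly one. This gives (a) by induction.

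The function $\tilde\xi(x)=M(x)\xi(Tx)$ satisfies $\tilde\xi(x)=L(x)\tilde\xi(Sx)$ by the Lax equation. By the lattice equation it is congruent to $x_1$ modulo $t$. The contraction property just noted then forces $\tilde\xi=\xi$. The statements about $\eta$ follow by reflection. ∎

We pass to the coordinate $\Phi_x(z)=1/(z-\eta(x))$. The maps
$$
A(x)=\Phi_xL(x)\Phi_{Sx}^{-1},\qquad C(x)=\Phi_xM(x)\Phi_{Tx}^{-1}
$$
fix $\infty$, so they are affine. The map $C(x)$ has the form $s\mapsto as+b$ with $a\in\mathcal O^*$ and $b\in\mathcal O$. A direct calculation gives
$$
A(x)(s)=\beta-t\beta^2s,\qquad \beta=\frac1{x_1-\eta(x)}\equiv d(x):=\frac1{x_1-x_{-1}}\pmod t. \tag{6}
$$
For $n\in\mathbb Z$ define $A_n$ by $A_1=A$ and $A_{n+n'}(x)=A_n(x)A_{n'}(S^nx)$. Define $L_n$ in the same way, and $C_m$, $M_m$ with $T$ in place of $S$. The slope of $A_n$ has order $n$, and
$$
A_n(x)\,C_m(S^nx)=C_m(x)\,A_n(T^mx). \tag{7}
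$$
The unit $s(x)=\Phi_x(\xi(x))$ is congruent to $d(x)$ modulo $t$ and satisfies
$$
s(x)=A(x)\,s(Sx)=C(x)\,s(Tx). \tag{8}
$$
Given $(x_i)_{i\le0}$, the class of $s(x)$ modulo $t^n$ and the word $x_1,\dots,x_n$ determine each other.

Now let $\mu$ be a probability measure on $\Sigma_\delta$ invariant under $S$ and $T$. Let $\mathcal P$ be the $\sigma$-algebra generated by the $x_n$ with $n\le0$. Let $\mathcal H_i$ be the one generated by all $x(n,m)$ with $n\le i$. The *row entropy* is
$$
\operatorname{ent}(\mu)=\lim_{N\to\infty}\tfrac1NH(x_1,\dots,x_N)=H(x_1\mid\mathcal P).
$$

**Lemma 7.** *The sequence $(x_n)_{n\ge1}$ has the same conditional law given $\mathcal H_0$ as given $\mathcal P$.*

*Proof.* The columns of the strip $|m|\le m_0$ form a stationary process. A block of it is determined by its middle row and one column, so its entropy rate is $\operatorname{ent}(\mu)$. Let $\mathcal P'\supset\mathcal P$ be generated by its columns with $n\le0$. Given column $0$, the columns $1,\dots,N$ and the word $x_1,\dots,x_N$ determine each other. Hence
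$$
H(x_1,\dots,x_N\mid\mathcal P')=N\operatorname{ent}(\mu)=H(x_1,\dots,x_N\mid\mathcal P).
$$
So the two conditional laws of this word coincide. Let $m_0\to\infty$. ∎

Let $\kappa_x$ be the conditional law of $s(x)$ given $\mathcal P$. Almost surely $\kappa_x(d(x)+t\mathcal O)>0$. By (8), the normalized restriction of $\kappa_x$ to this class is $A(x)_*\kappa_{Sx}$.

Consequently the measures $A_{-j}(x)_*\kappa_{S^{-j}x}$ on the balls $t^{-j}\mathcal O$, $j\ge0$, extend one another up to positive factors. They define a locally finite measure $\nu_x$ on $F$ with $\nu_x|_{\mathcal O}=\kappa_x$. It is a Borel function of $(x_n)_{n\le0}$.

The map $C(x)$ is $\mathcal H_0$-measurable, so Lemma 7 and (8) give $\kappa_x=C(x)_*\kappa_{Tx}$. Together with (7) this yields
$$
\nu_x\propto A_n(x)_*\nu_{S^nx},\qquad \nu_x=C_m(x)_*\nu_{T^mx}. \tag{9}
$$
We discard an invariant null set, so that (9) holds everywhere.

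**Definition 3.** Put $W(x)=\{e\in\mathbb K:\kappa_x(e+t\mathcal O)>0\}$. Let $I(x)\subset F$ be the group of translations preserving $\nu_x$. Let $V(x)\subset\mathbb K$ be the reduction of $I(x)\cap\mathcal O$ modulo $t$.

The function $V$ is measurable, since invariance under some element of a given compact set is a closed condition on $\nu_x$. We have $W+V=W$, and $W$ is a nonempty subset of $\mathbb K^*$. Hence
$$
V(x)\ne\mathbb K . \tag{10}
$$
The elements of $W(x)$ correspond to the possible values of $x_1$ given the past, so
$$
\operatorname{ent}(\mu)\le\int\log|W(x)|\,d\mu . \tag{11}
$$

**Lemma 8.** *Let $\mu$ be ergodic for the $\mathbb Z^2$-action, with $\operatorname{ent}(\mu)>0$. Then almost surely the conditional law of $\eta(x)$ given the column $(x(0,m))_{m\in\mathbb Z}$ has no atoms.*

*Proof.* The function $\iota(x)=-\log\kappa_x(s(x)+t\mathcal O)$ has mean $\operatorname{ent}(\mu)$. It is $T$-invariant by (8) and (9). Its Birkhoff limit under $S$ is therefore $\mathbb Z^2$-invariant, and so equals $\operatorname{ent}(\mu)$. Hence
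$$
-\log\kappa_x(s(x)+t^n\mathcal O)=\sum_{i=0}^{n-1}\iota(S^ix)\to\infty
$$
almost surely, and $\kappa_x$ has no atoms. By Lemma 7, the law of $\xi$ given $\mathcal H_0$ has no atoms. Neither has its law given the column, which is an average of such laws. Apply this to the reflected measure, which is ergodic and has the same row entropy. ∎

**Lemma 9.** *For every $\varepsilon>0$ there are a set $\Omega$ with $\mu(\Omega)>1-\varepsilon$ and an integer $k\ge1$ with the following property. Let $y,y'\in\Omega$ have rows that agree on $[-k,0]$. Suppose that $\nu_y$ is the image of $\nu_{y'}$ under $s\mapsto as+b$, where $a\equiv1\bmod t^k$ and $b\in\mathcal O$. Then $b\bmod t$ lies in $V(y)$.*

*Proof.* By Lusin's theorem there is a compact set of pasts $(x_n)_{n\le0}$, of measure greater than $1-\varepsilon$, on which $V(x)$ and the masses $\nu_x(B)$ of all balls $B$ are continuous. Let $\Omega$ be its preimage.

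Suppose that there is a counterexample $y^{(k)},y'^{(k)},a^{(k)},b^{(k)}$ for every $k$. Along a subsequence the two pasts converge to a common limit, with measure $\nu$ and group $V$, and $b^{(k)}\to b$. For a fixed ball $B$ and large $k$, the preimage of $B$ under $s\mapsto a^{(k)}s+b^{(k)}$ is $B-b$. Hence $\nu(B)=\nu(B-b)$ for all $B$, and $b\bmod t\in V$. But $V(y^{(k)})=V$ and $b^{(k)}\equiv b\bmod t$ for large $k$, a contradiction. ∎

## 5. Reduction to a subfield and the number of solutions

Let $\mathcal V$ be the set of subgroups of $\mathbb K$ that occur as $V(x)$ with positive probability. Call a pair $(W,d)$, with $d\in W\subset\mathbb K$, *quadratic* if there are $c\in\mathbb K^*$ and $V\in\mathcal V$ such that
$$
c\,(e-d)^2\in V\quad\text{for all }e\in W .
$$

**Proposition 10.** *If $\mu$ is ergodic and $\operatorname{ent}(\mu)>0$, then $(W(x),d(x))$ is almost surely quadratic.*

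The proof finds two rows of one solution that agree on a long interval, and resamples the solution to the right of a column inside that interval. Where the new rows come apart, they differ by a translation that is quadratic in the change made.

*Proof.* **Step 1: typical points.** Suppose that the statement fails. Then there are $\theta>0$ and a set $E$ of positive measure on which the pair is not quadratic and $\kappa_x(e+t\mathcal O)\ge\theta$ for all $e\in W(x)$.

By Birkhoff's theorem there are $\rho>0$, $r_0$ and a set $E'$ with $\mu(E')>\rho$ such that, for $x\in E'$ and $r\ge r_0$,
$$
\#\{j\in[r/4,3r/4]:S^{-j}x\in E\}>\rho r . \tag{12}
$$
Take $\Omega$ and $k$ from Lemma 9 and put
$$
U=\Big\{x:\ \sup_{i\ge0}\mathbb E[1_{\Omega^c}\mid\mathcal H_{-i}](x)\ge\theta/2\Big\}.
$$
Doob's maximal inequality gives $\mu(U)\le2\varepsilon/\theta$.

Let $U^*$ be the set of $x$ such that, for some $r\ge1$, at least $\rho r/2$ integers $n\in[-r,r]$ satisfy $S^nx\in U$. The maximal ergodic theorem for $S$ and $S^{-1}$ gives $\mu(U^*)\le16\mu(U)/\rho$. We fix $\varepsilon$ so small that $\mu(U^*)<\rho/3$.

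**Step 2: a vertical return.** Consider the largest conditional probability, given column $0$, that $\eta(x)$ lies in one class modulo $t^{l+1}$. By Lemma 8 we can fix $l$ so that its mean is less than $\rho/6$. Fix an integer $r_1>\max(r_0,4k,8l)$.

Let $m=m(x)$ be the least positive integer such that $x(0,m)=x(0,0)$ and $M_m(x)$ is scalar modulo $t^{r_1}$. Put $x'=T^mx$. The integer $m$ is a first return time for the measure preserving bijection
$$
(x,\gamma)\mapsto(Tx,\gamma M(x))
$$
of $\Sigma_\delta\times\mathrm{PGL}_2(\mathcal O/t^{r_1})$, namely to one of the sets $\{x(0,0)=\text{const}\}\times\{1\}$. So $m$ is finite almost surely, and $x\mapsto x'$ preserves $\mu$.

The polynomial matrix $M_m(x)$ is not scalar. Indeed, at $t=-\delta$ its factors have the form $\ell(a,b;0)=(b,1)^{\mathsf T}(1,-a)$, and by vertical regularity their product has rank one. Let $r\ge r_1$ be the largest integer such that $M_m(x)$ is scalar modulo $t^r$. For $z\in\mathcal O$,
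$$
M_m(x)^{-1}z-z=t^rP(z)\cdot(\text{a unit}),
$$
where $P\in\mathcal O[z]$ has degree at most two, is nonzero modulo $t$, and depends only on column $0$.

The set $\{z\in\mathcal O:\operatorname{ord}P(z)>2l\}$ meets at most two classes modulo $t^{l+1}$. Otherwise Lagrange interpolation at three of its points would give $P\equiv0\bmod t$. Since $\eta(x')=M_m(x)^{-1}\eta(x)$, the difference $\omega=\eta(x)-\eta(x')$ satisfies
$$
r\le\operatorname{ord}\omega\le r+2l \tag{13}
$$
outside a set of measure less than $\rho/3$.

The points $x\in E'$ that satisfy (13) and $x,x'\notin U^*$ thus form a set of positive measure. Fix one of them, outside the countably many null sets on which the almost sure statements used below fail. This also fixes $m$ and $r$.

For $j\in[r/4,3r/4]$ the integers $n=\operatorname{ord}\omega-2j$ are distinct and lie in $[-r,r]$. By (12) we can therefore choose $j$ with
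$$
S^{-j}x\in E,\qquad S^nx\notin U,\qquad S^nx'\notin U .
$$
The choice of $r_1$ ensures that
$$
r-j>k,\qquad r-j>n,\qquad n+j\ge r-j . \tag{14}
$$

**Step 3: resampling.** Let $e\in W(S^{-j}x)$. Draw $y$ from the conditional measure of $\mu$ given $\mathcal H_{-j}$ at $x$, and put $y'=T^my$. Then $y$ agrees with $x$ in all columns up to $-j$.

By Lemma 7, the event $d(S^{-j}y)=e$ has probability at least $\theta$. The event $S^ny\notin\Omega$ has probability
$$
\mathbb E[1_{\Omega^c}\mid\mathcal H_{-j-n}](S^nx)<\theta/2 .
$$
The $\sigma$-algebras $\mathcal H_i$ are $T$-invariant, so the same formula with $x'$ bounds the probability of $S^ny'\notin\Omega$. We can thus fix $y$ with
$$
d(S^{-j}y)=e,\qquad S^ny\in\Omega,\qquad S^ny'\in\Omega .
$$

**Step 4: comparison of the rows.** For $i\ge-j$ define
$$
B_i=A_{-j}(x)\,A_{i+j}(S^{-j}y):\ s\mapsto\sigma_i+\gamma_is .
$$
Here $\operatorname{ord}\gamma_i=i$ and $\operatorname{ord}\sigma_i\ge-j$. Define $B_i'$ in the same way from $x'$ and $y'$. Since $C_m(S^{-j}x)=C_m(S^{-j}y)$, relation (7) gives
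$$
C_m(S^iy)=B_i^{-1}\,C_m(x)\,B_i' . \tag{15}
$$
The map $C_m(x)=\Phi_xM_m(x)\Phi_{x'}^{-1}$ has the form $s\mapsto as+b$, with $a\equiv1$ and $b\equiv0$ modulo $t^r$.

By (13) and Lemma 6(a), the rows of $x$ and $x'$ agree on $[-r,0]$. Hence the rows of $y$ and $y'$ agree on $[-r,-j]$. Suppose that they agree on $[-r,i]$, where $-j\le i\le n$. Then
$$
B_i=\Phi_x\Lambda\Phi_{S^iy}^{-1},\qquad B_i'=\Phi_{x'}\Lambda\Phi_{S^iy'}^{-1}
$$
with the same matrix $\Lambda=L_{-j}(x)L_{i+j}(S^{-j}y)$.

We have $\Phi_{x'}\Phi_x^{-1}(s)=s/(1+\omega s)$. The map $\Phi_{S^iy}\Phi_{S^iy'}^{-1}$ is of the same form, so it fixes $0$ with derivative one. The affine map $B_i'$ is determined by its value and derivative at $0$. Hence
$$
B_i'(s)=\frac{\sigma_i}{1+\omega\sigma_i}+\frac{\gamma_i\,s}{(1+\omega\sigma_i)^2}.
$$
By (15), $C_m(S^iy)$ is the map $s\mapsto \tilde a_is+\tilde b_i$ with
$$
\tilde a_i=\frac a{(1+\omega\sigma_i)^2},\qquad
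\gamma_i\tilde b_i=b+\frac{(a-1)\sigma_i-\omega\sigma_i^2}{1+\omega\sigma_i}.
$$
The elements $b$, $(a-1)\sigma_i$ and $\omega\sigma_i$ have order at least $r-j$, and $\omega\sigma_i^2$ has order at least $n$. So (14) gives
$$
\tilde a_i\equiv1\pmod{t^k},\qquad \gamma_i\tilde b_i\equiv-\omega\sigma_i^2\pmod{t^{n+1}\mathcal O}. \tag{16}
$$

If $i<n$, then (16) shows that $C_m(S^iy)$ is the identity modulo $t$. By (8), $d(S^iy)=d(S^iy')$, and so $y_{i+1}=y'_{i+1}$. By induction the rows agree on $[-r,n]$, and (16) holds for $i=n$.

Since $n+r>k$, relation (9) and Lemma 9 apply to $S^ny$ and $S^ny'$. They give
$$
\omega\sigma_n^2/\gamma_n\bmod t\ \in V(S^ny). \tag{17}
$$

**Step 5: removal of the dependence on $y$.** Let $\gamma$ be the slope of $A_n(x)$, which has order $n$. From (9) and $\nu_{S^{-j}x}=\nu_{S^{-j}y}$ we get
$$
\gamma_nI(S^ny)=I(x)=\gamma I(S^nx).
$$
So (17) says that $\omega\sigma_n^2/\gamma\bmod t$ lies in $V(S^nx)$.

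The map $A_{-j}(x)$ is the inverse of $A_j(S^{-j}x)$. By (6), the latter has the form $s\mapsto s_0+\vartheta s$, with $s_0\equiv d(S^{-j}x)\bmod t$ and $\operatorname{ord}\vartheta=j$. Also $A_{n+j}(S^{-j}y)(0)\equiv e\bmod t$. Hence
$$
\vartheta\sigma_n\equiv e-d(S^{-j}x)\pmod t .
$$
Let $c\in\mathbb K^*$ be the residue of the unit $\omega/(\vartheta^2\gamma)$. It depends neither on $e$ nor on $y$. We have shown that
$$
c\,\big(e-d(S^{-j}x)\big)^2\in V(S^nx)\quad\text{for all }e\in W(S^{-j}x).
$$
As $V(S^nx)\in\mathcal V$, this contradicts $S^{-j}x\in E$. ∎

**Proposition 11.** *Every invariant probability measure $\mu$ on $\Sigma_\delta$ satisfies $\operatorname{ent}(\mu)\le\log q_*$.*

*Proof.* The row entropy is the average of the row entropies of the ergodic components. So we may assume that $\mu$ is ergodic and $\operatorname{ent}(\mu)>0$. By (11), $|W(x)|\ge2$ with positive probability. Proposition 10 then shows that $q_1=\max_{V\in\mathcal V}|V|$ exceeds one.

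Let $V\in\mathcal V$ have order $q_1$. If $V(x)=V$, then $W(x)\supset d(x)+V$. By Proposition 10 there are $c\ne0$ and $V'\in\mathcal V$ with $cu^2\in V'$ for all $u\in V$. The characteristic is odd, so polarization gives $cuV\subset V'$ for all $u\in V$. By maximality, $cuV=V'$ for every nonzero $u\in V$.

Fix a nonzero $u_0\in V$. The additive group $u_0^{-1}V$ then contains $1$ and is closed under multiplication. It is therefore the subfield $\mathbb K_1$ of order $q_1$, which is proper by (10). If $q$ is prime this is already a contradiction. In general we conclude that $q_1\le q_*$, and that every member of $\mathcal V$ of order $q_1$ is a line over $\mathbb K_1$.

Let $W$ be a value that $W(x)$ takes with positive probability. Given such a past, each $d\in W$ occurs as $d(x)$ with positive probability. So $(W,d)$ is quadratic for every $d\in W$. There are two cases.

If for some $d$ the corresponding group $V$ has order less than $q_1$, then $|V|\le q_1/3$. Hence $|W|\le2|V|-1<q_1$.

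Otherwise $\big((e-d)/(e'-d)\big)^2\in\mathbb K_1$ for all $d,e,e'\in W$ with $e'\ne d$. For $z=(e-d)/(e'-d)$, the centres $d$ and $e'$ give $z^2\in\mathbb K_1$ and $(z-1)^2\in\mathbb K_1$. Hence $z\in\mathbb K_1$. So $W$ lies on an affine $\mathbb K_1$-line, and $|W|\le q_1$.

In both cases $|W|\le q_*$, and (11) completes the proof. ∎

*Proof of Theorem 1.* By Lemma 2 and Corollary 5, only the upper bound for $R(N)$ remains. We may assume that $R(N)>0$ for all $N$, since otherwise it vanishes for all large $N$.

Choose a regular solution on $\{0,\dots,N\}^2$ uniformly at random, and extend it by zero to $\mathbb Z^2$. Any row and any column of the square determine it, so
$$
\log R(N)\le\frac1{N+1}\sum_{m=0}^NH(\text{row }m)+\frac1{N+1}\sum_{n=0}^NH(\text{column }n).
$$
Let $\mu_N$ be the average of the translates of its law by all $(n,m)\in\{0,\dots,N\}^2$. Pass to a subsequence that realizes $\limsup N^{-1}\log R(N)$ and along which $\mu_N$ converges weakly. The limit $\mu$ is invariant and is carried by $\Sigma_1$, because the proportion of sites near the boundary tends to zero.

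Fix $k\ge1$. Cut each row into blocks of length $k$, average over the $k$ possible offsets, and use concavity of entropy. This gives
$$
\frac1{N+1}\sum_{m=0}^NH(\text{row }m)\le\frac{N+1}k\,H_{\mu_N}(x_0,\dots,x_{k-1})+k\log q .
$$
The columns satisfy the analogous estimate. Letting first $N$ and then $k$ tend to infinity, we obtain
$$
\limsup_{N\to\infty}\frac{\log R(N)}N\le\operatorname{ent}(\mu)+\operatorname{ent}(\mu'),
$$
where $\mu'$ is the transposed measure on $\Sigma_{-1}$. By Proposition 11 the right side is at most $2\log q_*$. ∎

As an example, take $\mathbb K=\mathbb F_9=\mathbb F_3(i)$ with $i^2=-1$, and $\lambda_1=-1$, $\lambda_2=1$. The admissible horizontal labels are $\pm1\pm i$, and the vertical ones are $\pm1,\pm i$. With $n$ increasing to the right and $m$ upwards, one unitary pattern is
$$
\begin{matrix}1+i&-1+i&i\\ 1&-i&-1-i\\ 0&1+i&-1\end{matrix}
$$
There are $16\cdot9^N$ unitary patterns on $\{0,\dots,N\}^2$, and each comes from generic data on a nonsingular curve. Over $\mathbb F_5$ and $\mathbb F_7$, the fields of the examples in [1, 2, 3], no choice of curves and solitons gives exponentially many generic patterns.

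Theorem 1 leaves two cases open. When $\mathbb K$ has odd degree greater than one over its prime field, we do not claim that the bound is attained. In characteristic two the polarization in Proposition 11 is not available.
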